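\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,fullpage,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\nrm}[1]{\Vert#1\Vert}
\newcommand{\bbR}{\mathbb R}
\newcommand{\bbP}{\mathbb P}
\newcommand{\calD}{\mathcal D}
\newcommand{\rd}{\partial}
\newcommand{\nb}{\nabla}
\newcommand{\bfv}{{\bf v}}
\newcommand{\bfe}{{\bf e}}
\newcommand{\bfx}{{\bf x}}
\newcommand{\bomg}{\boldsymbol{\omega}}

\begin{document}

\title{A short proof of the vorticity growth bound for bi-rotational Euler flows without swirl}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Egamberganov and Lim proved that bi-rotational Euler flows without swirl in $\bbR^d$ are globally wellposed for $4\le d\le 6$, with an upper bound on the growth of the vorticity maximum. We give a short proof of this theorem, under a slightly weaker assumption on the data. It rests on one interpolation inequality for the velocity, which follows from the mean value formula and a count of disjoint rotated copies of a ball. The bi-rotational Biot--Savart kernel, elliptic integrals and radial moments are not needed.
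\end{abstract}

\maketitle

\section{Introduction}

We study the incompressible Euler equations
\begin{equation}\label{eq:Euler}
\rd_t\bfv+\bfv\cdot\nb\bfv+\nb p=0,\qquad \nb\cdot\bfv=0
\end{equation}
in $\bbR^d=\bbR^{n+1}\times\bbR^{m+1}$, where $n,m\ge1$ and $d=n+m+2$. For $\bfx=(y,z)$, put $r=|y|$, $s=|z|$, $\bfe_r=(y/r,0)$ and $\bfe_s=(0,z/s)$. A vector field is \emph{bi-rotational without swirl}, or simply \emph{bi-rotational}, if
\[
\bfv=u^r(r,s)\,\bfe_r+u^s(r,s)\,\bfe_s .
\]
Equivalently, $\bfv$ commutes with the group $G=O(n+1)\times O(m+1)$, because the stabilizer of a point with $rs>0$ fixes exactly the span of $\bfe_r$ and $\bfe_s$. In particular $\bfv$ is odd. Its vorticity matrix $\omega^{i,j}=\rd_jv^i-\rd_iv^j$ is
\begin{equation}\label{eq:omega}
\bomg=wJ,\qquad w=\rd_ru^s-\rd_su^r,\qquad J=\bfe_s\otimes\bfe_r-\bfe_r\otimes\bfe_s ,
\end{equation}
and $J$ has operator norm $1$. For a smooth solution, taking the curl of \eqref{eq:Euler} in the $(r,s)$-plane gives
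\[
(\rd_t+\bfv\cdot\nb)w=-(\rd_ru^r+\rd_su^s)w=\Big(n\frac{u^r}{r}+m\frac{u^s}{s}\Big)w,
\]
that is,
\begin{equation}\label{eq:transport}
(\rd_t+\bfv\cdot\nb)\frac{w}{r^ns^m}=0 .
\end{equation}
All norms are taken over $\bbR^d$. Unless stated otherwise, $C$ and $c$ are positive constants depending only on $n$ and $m$.

\subsection{Main results}

A \emph{Yudovich-type solution} on $[0,T]$ with data $w_0$ is a bounded bi-rotational distributional solution $\bfv$ of \eqref{eq:Euler} such that $w\in L^\infty(0,T;L^{d,1}\cap L^\infty)$, and whose initial velocity $\bfv_0$ is given by the Biot--Savart law from $w_0$. Here, boundedness of $\bfv$ is equivalent to $\bfv$ being given by the Biot--Savart law from $w$; see Section \ref{sec:BS}.

We first state the local theorem \cite[Theorem 1.1]{EL}. It is not used for our main result, and we include its proof only for completeness.

\begin{thm}\label{thm:local}
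Let $\rho=1+r^{-1}+s^{-1}+r^{-n}s^{-m}$, and suppose that $w_0\in L^\infty$ and $\rho w_0\in L^{d,1}$. Then for some $T>0$ there is a unique Yudovich-type solution on $[0,T]$, and $\rho w\in L^\infty(0,T;L^{d,1})$.
\end{thm}

The main result is the following.

\begin{thm}\label{thm:global}
Let $4\le d\le6$, and suppose that
\begin{equation}\label{eq:g0}
g_0:=\frac{(1+r)^n(1+s)^m}{r^ns^m}\,w_0\in L^1\cap L^\infty .
\end{equation}
Then $\bfv_0\in L^2$, and there is a unique global Yudovich-type solution, with $w\in L^\infty_{\rm loc}([0,\infty);L^{d,1}\cap L^\infty)$. For all $t\ge0$ and $1\le p\le\infty$,
\begin{equation}\label{eq:growth}
\nrm{w(t)}_{L^p}\le\nrm{g_0}_{L^p}\cdot
\begin{cases}
(1+\kappa t)^{4(d-2)/(6-d)},& d=4,5,\\
e^{4\kappa t},& d=6,
\end{cases}
\qquad \kappa:=C\nrm{\bfv_0}_{L^2}^{1/2}\nrm{g_0}_{L^\infty}^{1/2}.
\end{equation}
\end{thm}

\begin{remark}
The case $p=\infty$ contains \cite[Theorem 1.2]{EL}. That theorem assumes $w_0\in L^{d,1}\cap L^\infty$, $\bfv_0\in L^2$, and
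\[
(1+r^n+s^m)\frac{w_0}{r^ns^m}\in L^\infty,\qquad (1+r^{n+m}+s^{n+m})\frac{w_0}{r^ns^m}\in L^1 .
\]
These conditions imply \eqref{eq:g0}, since $(1+r)^n(1+s)^m$ is at most $C(1+r^n+s^m+r^ns^m)$ and also at most $C(1+r^{n+m}+s^{n+m})$.
\end{remark}

\subsection{Literature review}

\subsubsection{Axisymmetric solutions in 3D}
Global regularity without swirl goes back to Ukhovskii--Yudovich \cite{UY}, and Danchin \cite{Dan} treated bounded vorticities. Childress \cite{Chi} conjectured that the vorticity maximum grows at most like $t^{4/3}$. Lim--Jeong \cite{LJ} proved this for compactly supported vorticity, by estimating the radial velocity with the help of the kinetic energy. The support condition was removed by Shao--Wei--Zhang \cite{SWZ} and by Egamberganov--Yao \cite{EY}. (We know \cite{SWZ} only through the accounts in \cite{EL,EY,LXY}.) Recently, Li--Xiao--Yang \cite[Lemma 2.7]{LXY} used the kernel estimates of \cite{LJ} to show that $\nrm{u^r}_{L^\infty}\lesssim1+\nrm{\omega^\theta}_{L^\infty}^{1/4}$ when the energy and $\omega^\theta/r$ are bounded. This is the closest predecessor of our key inequality that we know.

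\subsubsection{High dimension}
Axisymmetric flows without swirl in dimensions $d\le6$ are also covered by \cite{LJ,SWZ}. For bi-rotational flows, Choi--Jeong--Lim \cite{CJL} obtained global regularity in $\bbR^4$ with an exponential bound, and Egamberganov--Lim \cite{EL} reached $d\le6$ with the rates in \eqref{eq:growth}. The proof in \cite{EL} computes the bi-rotational Biot--Savart kernel and bounds it through two nested elliptic integrals. It then deduces an inequality of Feng--\v{S}ver\'ak type \cite{FS} involving two radial moments, and finally controls the evolution of these moments.

\subsection{Key ideas}

\subsubsection{The velocity bound}
We replace all of these steps by the inequality
\[
\nrm{\bfv}_{L^\infty}^4\le C\,\nrm{\bfv}_{L^2}^2\,\nrm{w}_{L^\infty}\Big\Vert\frac{w}{r^ns^m}\Big\Vert_{L^\infty}.
\]
The velocity at the center of a ball of radius $\ell$ differs from its average over the ball by at most $\ell\sup|w|$. The average is small, because the ball shares the energy with about $(1+r/\ell)^n(1+s/\ell)^m$ disjoint rotated copies of itself. The weight $(r+\ell)^n(s+\ell)^m$ that appears here also bounds $r^ns^m$ on the ball, so it cancels when we optimize in $\ell$. No case distinction is needed near the axes.

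The balance between local energy and local vorticity is the mechanism behind \cite{Chi} and \cite[\S1.4]{LJ}. Lei--Navas--Zhang \cite{LNZ} used rotational symmetry to gain smallness of the energy on small regions, and thereby bound the velocity pointwise, for the Navier--Stokes equations. The step of taking the geometric mean of two bounds on the vorticity also occurs in \cite[Lemma 2.7]{LXY}. What we add is the bi-rotational inequality, with a proof that uses no kernel.

\subsubsection{The vorticity maximum}
As in \cite{EL}, the transport law \eqref{eq:transport} gives $\nrm{w}_{L^\infty}\lesssim R^{d-2}$ for $R=1+\int_0^t\nrm{\bfv}_{L^\infty}$. The other two norms on the right side of the velocity bound are conserved. Hence $R'\lesssim R^{(d-2)/4}$, which gives \eqref{eq:growth}.

\subsection{Organization}
Section \ref{sec:BS} lists the classical facts that we use. Section \ref{sec:wp} contains the standard uniqueness and compactness arguments, and the proof of Theorem \ref{thm:local}. Section \ref{sec:global} proves the velocity bound and Theorem \ref{thm:global}. No result of \cite{EL} is used.

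\section{The Biot--Savart law and smooth solutions}\label{sec:BS}

Let $\Gamma$ be the fundamental solution of $\Delta$ in $\bbR^d$. For $w=w(r,s)$, the Biot--Savart law is $K[w]^i=\sum_j\rd_j\Gamma*(wJ^{i,j})$. Since $|\nb\Gamma|=C|\bfx|^{1-d}$, H\"older's inequality in Lorentz spaces and the Hardy--Littlewood--Sobolev and Calder\'on--Zygmund inequalities (see \cite{ON,St}) give, for $2\le p<\infty$,
\begin{equation}\label{eq:BS}
\nrm{K[w]}_{L^\infty}\le C\nrm{w}_{L^{d,1}},\qquad
\nrm{K[w]}_{L^2}\le C\nrm{w}_{L^{2d/(d+2)}},\qquad
\nrm{\nb K[w]}_{L^p}\le Cp\nrm{w}_{L^p}.
\end{equation}
Let $\calD$ be the set of smooth functions of $(r,s)$ with compact support in $(0,\infty)^2$, and let $H^\infty=\bigcap_kH^k(\bbR^d)$. If $w\in\calD$, then $K[w]\in H^\infty$. This field is bi-rotational and divergence-free, and its vorticity is $wJ$ because the form $w\,dr\wedge ds$ is closed. By density, the last three properties hold for all $w\in L^{d,1}$.

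We also use Liouville's theorem in the following form.
\begin{equation}\label{eq:Liouville}
\text{An odd field in $L^\infty+L^d$ with zero divergence and zero vorticity vanishes.}
\end{equation}
Indeed, such a field is harmonic, hence bounded by the mean value property, hence constant. In particular, a bounded, divergence-free, bi-rotational field with $w\in L^{d,1}$ equals $K[w]$.

The only result we quote about \eqref{eq:Euler} is the classical local theory with the Beale--Kato--Majda criterion \cite{BKM}. For general $d$, see \cite{KP} or \cite[Chapter 7]{BCD}.

\begin{prop}\label{prop:smooth}
For divergence-free $\bfv_0\in H^\infty$, \eqref{eq:Euler} has a unique maximal solution $\bfv\in C^1([0,T^*);H^\infty)$. It conserves $\nrm{\bfv}_{L^2}$. If $T^*<\infty$, then $\int_0^{T^*}\nrm{\bomg}_{L^\infty}dt=\infty$.
\end{prop}

By a \emph{smooth solution} we mean this solution for $\bfv_0=K[w_0]$ with $w_0\in\calD$. By uniqueness it commutes with $G$. Its flow map $\Phi_t$ therefore preserves the set $\{rs>0\}$, and it also preserves volume. If $r_t$ and $s_t$ denote the two radii of $\Phi_t(\bfx)$, then \eqref{eq:transport} reads
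\begin{equation}\label{eq:Lagr}
w(t,\Phi_t(\bfx))=\frac{r_t^ns_t^m}{r^ns^m}\,w_0(\bfx).
\end{equation}

\section{Wellposedness of Yudovich-type solutions}\label{sec:wp}

\subsection{Uniqueness and compactness}

Let $\bbP$ be the Leray projector, which is bounded on $L^p$ for $1<p<\infty$. The first lemma is Yudovich's argument \cite{Yud}, carried out in $L^d$.

\begin{lem}\label{lem:unique}
Two Yudovich-type solutions $\bfv,\tilde\bfv$ on $[0,T]$ with the same data coincide.
\end{lem}

\begin{proof}
In this proof $C$ may depend on the two solutions, but not on $p$. By \eqref{eq:BS}, we have $\nrm{\nb\bfv}_{L^p}+\nrm{\nb\tilde\bfv}_{L^p}\le Cp$ for $d\le p<\infty$. The weak formulation and \eqref{eq:Liouville} show that
\[
\bfv(t)-\bfv_0+\int_0^t\bbP(\bfv\cdot\nb\bfv)\,d\tau=0
\]
for almost every $t$, and likewise for $\tilde\bfv$. Thus $\delta=\bfv-\tilde\bfv$ is Lipschitz in time with values in $L^d$, and $\delta(0)=0$. The field $\bfv\cdot\nb\delta-\delta\cdot\nb\bfv$ is divergence-free, so it is fixed by $\bbP$. Hence
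\[
\rd_t\delta+\bfv\cdot\nb\delta=\delta\cdot\nb\bfv-\bbP\big(\delta\cdot\nb(\bfv+\tilde\bfv)\big).
\]
Multiply by $|\delta|^{d-2}\delta$ and integrate. The transport term drops out because $|\delta|^d\in W^{1,1}$. For $Y=\nrm{\delta}_{L^d}^d$ and $p>d$, H\"older's inequality gives
\[
Y'\le C\nrm{\delta}_{L^d}^{d-1}\big(\nrm{\nb\bfv}_{L^p}+\nrm{\nb\tilde\bfv}_{L^p}\big)\nrm{\delta}_{L^\infty}^{d/p}\nrm{\delta}_{L^d}^{1-d/p}\le Cp\,Y^{1-1/p}.
\]
So $Y(t)\le(Ct)^p$. Letting $p\to\infty$ gives $Y=0$ for $t\le 1/(2C)$, and we repeat the argument up to time $T$.
\end{proof}

\begin{lem}\label{lem:compact}
Let $\bfv_k$ be smooth solutions on $[0,T]$ such that $w_k$ is bounded in $L^\infty(0,T;L^{d,1}\cap L^\infty)$ and $w_k(0)\to w_0$ in $L^{d,1}$. Then there is a Yudovich-type solution with data $w_0$. If $X=L^{d,1}$ or $X=L^p$ with $1\le p\le\infty$, and $h$ is continuous on $\{rs>0\}$, then
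\[
\nrm{hw(t)}_X\le\limsup_{k\to\infty}\nrm{hw_k(t)}_X\qquad\text{for all }t\in[0,T].
\]
\end{lem}

\begin{proof}
By \eqref{eq:BS}, the $\bfv_k$ are uniformly bounded, and both $\nb\bfv_k$ and $\rd_t\bfv_k=-\bbP(\bfv_k\cdot\nb\bfv_k)$ are bounded in $L^\infty(0,T;L^{2d})$. Since $2d>d+1$, Morrey's embedding in space-time yields a subsequence that converges locally uniformly on $[0,T]\times\bbR^d$. The limit is a bounded bi-rotational distributional solution with initial velocity $K[w_0]$. For each $t$, the bounded sequence $\bomg_k(t)$ converges to $\bomg(t)$ in distributions, so $w_k(t)\to w(t)$ weakly-$*$ in $L^\infty$. The inequality follows by testing against bounded functions with compact support in $\{rs>0\}$. Taking $h=1$ shows that the limit is of Yudovich type.
\end{proof}

\subsection{Local wellposedness}\label{ssec:local}

This subsection is not needed for Theorem \ref{thm:global}. The argument is that of \cite[Section 3]{EL}, written in Cartesian coordinates.

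\begin{proof}[Proof of Theorem \ref{thm:local}]
We claim that a smooth solution satisfies
\begin{equation}\label{eq:stretch}
\nrm{u^r/r}_{L^\infty}+\nrm{u^s/s}_{L^\infty}\le C\nrm{\rho w}_{L^{d,1}} .
\end{equation}
Take $\bfx$ with $y=(r,0,\dots,0)$, so that $u^r=K[w]^1(\bfx)$. The entries $\omega^{1,j}(\bar\bfx)$ vanish for $j\le n+1$, are odd in $\bar x_1$, and are bounded by $|\bar x_1||w|/\bar r$. For $\bar x_1>0$, let $a$ and $b$ be the distances from $\bfx$ to $\bar\bfx$ and to its reflection in $\{x_1=0\}$. Then $b^2-a^2=4r\bar x_1$ and $b\ge\bar x_1$, so
\[
0\le a^{-d}-b^{-d}\le\frac d2\,a^{-d}\Big(1-\frac{a^2}{b^2}\Big)\le\frac{2d\,r}{\bar x_1a^d}.
\]
Pairing each point with its reflection, we get
\[
|u^r|\le C\int_{\bar x_1>0}a\,(a^{-d}-b^{-d})\,\frac{\bar x_1|w|}{\bar r}\,d\bar\bfx\le Cr\int_{\bbR^d} a^{1-d}\,\frac{|w|}{\bar r}\,d\bar\bfx\le Cr\nrm{w/r}_{L^{d,1}}.
\]
The same argument applies to $u^s$, which proves \eqref{eq:stretch}.

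Let $\Lambda(t)$ be the exponential of the integral over $[0,t]$ of the left side of \eqref{eq:stretch}. Then $r_t\le\Lambda r$ and $s_t\le\Lambda s$. By \eqref{eq:Lagr}, both $|w|$ and $\rho|w|$ grow along trajectories by a factor of at most $\Lambda^{d-2}$. Hence $\Lambda'\le C\nrm{\rho w_0}_{L^{d,1}}\Lambda^{d-1}$. It follows that $\Lambda\le2$ up to time $T=c/(1+\nrm{\rho w_0}_{L^{d,1}})$, and Proposition \ref{prop:smooth} gives $T^*>T$.

For general data, cutting off and mollifying in $(r,s)$ gives $w_{0,k}\in\calD$ with $\rho w_{0,k}\to\rho w_0$ in $L^{d,1}$ and $\nrm{w_{0,k}}_{L^\infty}\le\nrm{w_0}_{L^\infty}$. Now apply Lemmas \ref{lem:compact} and \ref{lem:unique}.
\end{proof}

\section{Global wellposedness when $d\le6$}\label{sec:global}

\subsection{Global velocity bound}

The following inequality holds for all $n,m\ge1$.

\begin{prop}\label{prop:key}
Let $\bfv\in H^\infty$ be divergence-free and bi-rotational, with $w/(r^ns^m)\in L^\infty$. Then
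\begin{equation}\label{eq:key}
\nrm{\bfv}_{L^\infty}\le C\,\nrm{\bfv}_{L^2}^{1/2}\,\nrm{w}_{L^\infty}^{1/4}\,\Big\Vert\frac{w}{r^ns^m}\Big\Vert_{L^\infty}^{1/4}.
\end{equation}
\end{prop}

\begin{proof}
Call the three norms on the right $E$, $M$ and $Q$. By \eqref{eq:Liouville} we may assume that they are positive. Fix a point $\bfx$ with radii $r,s$, and let $B_\sigma$ be the ball of radius $\sigma$ about $\bfx$. For $\ell>0$, put
\[
W=(r+\ell)^n(s+\ell)^m .
\]

\emph{Step 1: the mean value formula.} Let $A(\sigma)$ be the average of $\bfv$ over $\rd B_\sigma$. Since $\nb\cdot\bfv=0$, we have $\Delta v^i=\sum_j\rd_j\omega^{i,j}$. With $\nu$ the outer normal, the divergence theorem gives
\[
A'(\sigma)=\frac1{|\rd B_\sigma|}\int_{B_\sigma}\Delta\bfv=\frac1{|\rd B_\sigma|}\int_{\rd B_\sigma}\bomg\nu .
\]
By \eqref{eq:omega}, on $B_\ell$ we have $|\bomg\nu|\le\min\{M,QW\}\le(MQW)^{1/2}$. As $A(0^+)=\bfv(\bfx)$, it follows that $|\bfv(\bfx)|\le|A(\sigma)|+\ell(MQW)^{1/2}$ for $0<\sigma<\ell$. Averaging in $\sigma$ with the weight $|\rd B_\sigma|$ and using the Cauchy--Schwarz inequality, we obtain
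\begin{equation}\label{eq:mean}
|\bfv(\bfx)|\le\Big(\frac1{|B_\ell|}\int_{B_\ell}|\bfv|^2\Big)^{1/2}+\ell(MQW)^{1/2}.
\end{equation}

\emph{Step 2: rotated copies of the ball.} The sphere of radius $r$ in $\bbR^{n+1}$ contains at least $c(1+r/\ell)^n$ points at mutual distance at least $2\ell$, namely the points $(\xi,\sqrt{r^2-|\xi|^2})$ with $\xi\in2\ell\mathbb Z^n$ and $|\xi|\le r$. The same holds in the second factor. So the $G$-orbit of $\bfx$ contains the centers of $N\ge cW/\ell^{d-2}$ disjoint balls of radius $\ell$. Since $|\bfv|$ is $G$-invariant, these balls all carry the same energy. Therefore
\begin{equation}\label{eq:pack}
\frac1{|B_\ell|}\int_{B_\ell}|\bfv|^2\le\frac{CE^2}{N\ell^d}\le\frac{CE^2}{\ell^2W}.
\end{equation}

\emph{Step 3: the choice of $\ell$.} With $\lambda=\ell W^{1/2}$, \eqref{eq:mean} and \eqref{eq:pack} give
\[
|\bfv(\bfx)|\le\frac{CE}{\lambda}+(MQ)^{1/2}\lambda .
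\]
As $\ell$ runs over $(0,\infty)$, so does $\lambda$. The choice $\lambda=E^{1/2}(MQ)^{-1/4}$ proves \eqref{eq:key}.
\end{proof}

\subsection{Growth of the vorticity}

\begin{proof}[Proof of Theorem \ref{thm:global}]
First let $w_0\in\calD$, and consider the smooth solution on $[0,T^*)$. Put
\[
R(t)=1+\int_0^t\nrm{\bfv(\tau)}_{L^\infty}\,d\tau .
\]
A particle travels a distance of at most $R-1$, so $r_t\le(1+r)R$ and $s_t\le(1+s)R$. By \eqref{eq:Lagr}, $|w(t,\Phi_t(\bfx))|\le R(t)^{d-2}|g_0(\bfx)|$. Since $\Phi_t$ preserves volume,
\begin{equation}\label{eq:wR}
\nrm{w(t)}_{L^p}\le R(t)^{d-2}\nrm{g_0}_{L^p},\qquad 1\le p\le\infty .
\end{equation}
Moreover, $\nrm{\bfv(t)}_{L^2}=\nrm{\bfv_0}_{L^2}$, and $|w|/(r^ns^m)\le\nrm{g_0}_{L^\infty}$ by \eqref{eq:transport}. Proposition \ref{prop:key} now gives
\[
R'=\nrm{\bfv}_{L^\infty}\le\kappa R^{(d-2)/4},\qquad R(0)=1 .
\]
Hence $R\le(1+\kappa t)^{4/(6-d)}$ if $d=4,5$, and $R\le e^{\kappa t}$ if $d=6$. Together with \eqref{eq:wR}, this is \eqref{eq:growth}. Proposition \ref{prop:smooth} then shows that $T^*=\infty$.

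Now let $w_0$ satisfy \eqref{eq:g0}. Since $|w_0|\le|g_0|$, we have $\bfv_0\in L^2$ by \eqref{eq:BS}. By cutting off and mollifying in $(r,s)$, choose $g_{0,k}\in\calD$ with $g_{0,k}\to g_0$ in $L^1$ and $\nrm{g_{0,k}}_{L^\infty}\le\nrm{g_0}_{L^\infty}$. Define $w_{0,k}\in\calD$ from $g_{0,k}$ by \eqref{eq:g0}. By interpolation, $g_{0,k}\to g_0$ and $w_{0,k}\to w_0$ in $L^{d,1}$ and in every $L^p$ with $p<\infty$. In particular $K[w_{0,k}]\to\bfv_0$ in $L^2$, so the corresponding constants satisfy $\limsup\kappa_k\le\kappa$.

By the first part, the smooth solutions with data $w_{0,k}$ are global. On every interval $[0,T]$, their vorticities are uniformly bounded in $L^1\cap L^\infty\subset L^{d,1}$. Lemma \ref{lem:compact} yields a Yudovich-type solution on $[0,T]$ that satisfies \eqref{eq:growth}. By Lemma \ref{lem:unique} it is unique, and so the solutions for different $T$ form one global solution.
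\end{proof}

\end{document}
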